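\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ol}{\overline}
\newcommand{\nf}{\unlhd_f}

\begin{document}

\title{On the Herwig--Lascar property of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E26, 20F67; Secondary 03C13, 20E22}
\keywords{HL-property, RZ-property, left system, extension property for partial automorphisms, profinite topology, relatively hyperbolic group, lamplighter group}

\begin{abstract}
A group has the HL-property if every unsolvable left system of coset equations on finitely generated subgroups is already unsolvable in a finite quotient. Etedadialiabadi and Gao proved that this property passes to free products. We extend their theorem to relatively hyperbolic groups, under hypotheses that are also necessary. It follows that limit groups, finitely generated Kleinian groups and balanced graphs of free groups with cyclic edge groups have the HL-property. We then prove that the HL-property is strictly stronger than the Ribes--Zalesskii property. In fact, for every $k\geq 1$ there is a finitely generated solvable group whose finite quotients decide all systems with at most $k$ independent cycles, but not all systems with $k+1$.
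\end{abstract}

\maketitle

\section{Introduction}

Let $H_1,\dots,H_n$ be subgroups of a group $G$. A \textbf{left system} on $H_1,\dots,H_n$ consists of finitely many equations of the forms
\[
xH_j=gH_j\qquad\text{and}\qquad xH_j=ygH_j,
\]
where $x,y$ are variables and $g\in G$ is a constant. Call the system \textbf{approximable} if either it has a solution, or there is a normal subgroup $N$ of finite index such that it has no solution even after each $H_j$ is replaced by $H_jN$.

\begin{defn}
A group has the \textbf{HL-property} if every left system on finitely generated subgroups is approximable. It has the \textbf{RZ-property} if every product $H_1\cdots H_n$ of finitely generated subgroups is closed in the profinite topology. It is \textbf{LERF} if every finitely generated subgroup is closed.
\end{defn}

Ribes--Zalesskii \cite{RZ} established the RZ-property for free groups. Herwig--Lascar \cite[Theorem 3.3]{HL} established the HL-property for free groups, as the group-theoretic form of their theorem on extending partial automorphisms. Their result is equivalent to a theorem of Ash \cite{Ash}; see \cite{AD,ABO}. The HL-property implies the RZ-property, and Etedadialiabadi--Gao \cite{EG} were led by this to study it for arbitrary groups. They characterized it by the finite approximability of actions on relational structures that omit homomorphic images of finitely many finite structures, and they deduced the following.

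\begin{thm}[Etedadialiabadi--Gao \cite{EG}]\label{thm:EG}
A free product of two groups with the HL-property has the HL-property.
\end{thm}

The property is also invariant under passing to subgroups and overgroups of finite index \cite[Section 4]{EGLM}. We know of no earlier proof of it for, say, a closed surface group of genus two. Much more is known about the RZ-property. Coulbois \cite{C} proved it for free products of groups that have it, You \cite{You} for $F\times\Z$ with $F$ free, and Minasyan \cite{Mi} for locally quasiconvex LERF hyperbolic groups. Minasyan--Mineh \cite{MM} proved a theorem for relatively hyperbolic groups that covers limit groups and Kleinian groups.

A free product is hyperbolic relative to its factors. Our first main result extends Theorem~\ref{thm:EG} to all finitely generated relatively hyperbolic groups.

\begin{thm}\label{thm:A}
Let $G$ be a finitely generated group that is hyperbolic relative to a finite collection $\cP$ of subgroups. The following are equivalent:
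\begin{enumerate}
\item[\rm (i)] every left system on finitely generated relatively quasiconvex subgroups of $G$ is approximable;
\item[\rm (ii)] every finitely generated relatively quasiconvex subgroup of $G$ is closed in the profinite topology, and every $P\in\cP$ has the HL-property.
\end{enumerate}
\end{thm}

Thus, when all finitely generated subgroups are relatively quasiconvex, $G$ has the HL-property iff $G$ is LERF and its peripheral subgroups have the HL-property. We recover Theorem~\ref{thm:EG} and obtain the following list. Recall that a group is \emph{balanced} if, for $g$ of infinite order, $g^m$ is conjugate to $g^n$ only when $m=\pm n$.

\begin{cor}\label{cor:list}
The following groups have the HL-property:
\begin{enumerate}
\item[\rm (a)] locally quasiconvex LERF hyperbolic groups, and in particular closed hyperbolic surface groups;
\item[\rm (b)] limit groups;
\item[\rm (c)] finitely generated Kleinian groups, and in particular the fundamental groups of hyperbolic $3$-manifolds of finite volume;
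\item[\rm (d)] the groups $F\times\Z^d$, where $F$ is free of finite rank;
\item[\rm (e)] balanced fundamental groups of finite graphs of finitely generated free groups with cyclic edge groups.
\end{enumerate}
\end{cor}

By \cite[Theorem 3.3]{EG}, the Herwig--Lascar extension theorem therefore holds for actions of all these groups, in the form stated there.

Corollary~\ref{cor:list} suggests that the HL-property might simply be equivalent to the RZ-property. Our second main result shows that it is not. A left system has an underlying graph (see Section~\ref{sec:systems}), and we call the number of independent cycles of this graph the \textbf{rank} of the system. The RZ-property is the HL-property for systems of rank at most $1$.

\begin{thm}\label{thm:B}
For every $k\geq1$ there is a $3$-generated center-by-metabelian group in which every left system of rank at most $k$ on finitely generated subgroups is approximable, while some left system of rank $k+1$ on cyclic subgroups is not. In particular, the RZ-property does not imply the HL-property.
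\end{thm}

Rosendal \cite{R} characterized the RZ-property by the finite approximability of isometric actions on metric spaces. So his approximation property is strictly weaker than that of \cite{EG}. We do not know whether there is a finitely presented group with the RZ-property and without the HL-property.

For systems of rank $1$, Theorem~\ref{thm:A} follows from the theorem of Minasyan--Mineh, which we use as an input. The idea of reducing arbitrary graphs to cycles by making them tree-like is due to Ash \cite{Ash} in the case of free groups; it is called arborisation in the exposition \cite[Section 3.2]{ABO}. Here it has to be carried out in a space that is not a tree and whose peripheral pieces carry arbitrary systems. A further difficulty is that an intersection of finitely generated relatively quasiconvex subgroups need not be finitely generated. The groups of Theorem~\ref{thm:B} are central quotients of a matrix group of the kind studied by P.~Hall \cite{PH} and Abels \cite{Ab}.

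Section~\ref{sec:systems} collects elementary facts about left systems. Theorem~\ref{thm:A} and Corollary~\ref{cor:list} are proved in Section~\ref{sec:relhyp}. In Section~\ref{sec:counter}, which is independent of Section~\ref{sec:relhyp}, we show that lamplighter groups have the HL-property and prove Theorem~\ref{thm:B}.

\section{Left Systems and Their Profinite Solutions}\label{sec:systems}

We write $N\nf G$ if $N$ is a normal subgroup of finite index. We denote by $\widehat G$ the profinite completion of $G$, and by $\ol C$ the closure in $\widehat G$ of the image of $C\subseteq G$. Elements of $G$ or $\widehat G$ are \emph{congruent modulo $N$} if they have the same image in $G/N$. A \emph{coset} is a set $C=gHg'$ with $H\leq G$, and the \emph{group of $C$} is $C^{-1}C$, a conjugate of $H$. A nonempty intersection of cosets is a coset of the intersection of their groups.

\begin{defn}
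A \emph{system} $\Sigma$ over $G$ is a finite directed graph, with loops and multiple edges allowed, in which each edge $e$ is labeled by a coset $C_e$. Let $V$ be its vertex set. A \emph{solution} is a map $x:V\to G$ such that
\[
x(u)^{-1}x(v)\in C_e\quad\text{for every edge $e$ from $u$ to $v$}.
\]
A \emph{profinite solution} is a map $\xi:V\to\widehat G$ satisfying the same conditions with $\ol{C_e}$ in place of $C_e$. The \emph{rank} of $\Sigma$ is the number of edges, minus the number of vertices, plus the number of connected components.
\end{defn}

Multiplying a solution on the left by a constant, on one component, gives another solution. The equation $xH=ygH$ is an edge from $y$ to $x$ labeled $gH$. The equation $xH=gH$ is a similar edge from one extra vertex, whose value can be normalized to $1$. So systems are the same as left systems. By compactness, a system is approximable iff the existence of a profinite solution implies the existence of a solution. (In \cite{EG} each $H_j$ is allowed its own $N_j$, which makes no difference since these can be intersected.)

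An edge may be reversed if its label is inverted. The substitution $x(v)=y(v)g_v$, with constants $g_v\in G$, changes the label $C_e$ to $g_uC_eg_v^{-1}$.

Suppose that $\xi$ is a profinite solution of $\Sigma$ and $N\nf G$. Choose $g_v\in G$ congruent to $\xi(v)$ modulo $N$. The \emph{reduction} of $\Sigma$ at $\xi$ modulo $N$ has the same graph and the labels $g_uC_eg_v^{-1}\cap N$. As $\ol N$ is open and closed, these labels are nonempty and $v\mapsto\xi(v)g_v^{-1}$ is a profinite solution with values in $\ol N=\widehat N$. A solution of the reduction can be translated into $N$, and it then yields a solution of $\Sigma$ congruent to $\xi$ modulo $N$.

Let $\cC$ be a class of subgroups of $G$ that is closed under conjugation and under passing to subgroups of finite index. A \emph{$\cC$-coset} is a coset whose group is in $\cC$, and a \emph{$\cC$-system} is a system labeled by $\cC$-cosets.

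\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[\rm (a)] All $\cC$-systems of rank at most $1$ are approximable iff all finite products of members of $\cC$ are closed.
\item[\rm (b)] If all $\cC$-systems of rank at most $k$ are approximable, then every profinite solution of such a system is a limit of solutions.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Edges that lie on no cycle do not affect solvability. A directed cycle with labels $C_1,\dots,C_n$ has a solution iff $1\in C_1\cdots C_n$, and a profinite solution iff $1\in\ol{C_1\cdots C_n}$. The products $C_1\cdots C_n$ are exactly the sets $gH_1\cdots H_n$ with $H_i\in\cC$.

(b) Each reduction is a $\cC$-system of the same rank and has a profinite solution. Hence it has a solution.
\end{proof}

\begin{lem}\label{lem:sub}
\begin{enumerate}
\item[\rm (a)] The HL-property passes to subgroups and to overgroups of finite index. Finitely generated abelian groups have it.
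\item[\rm (b)] Suppose that $P\leq G$ has the HL-property and that all subgroups of finite index of $P$ are closed in $G$. If the labels of a system over $G$ are cosets of finitely generated subgroups and are contained in $P$, then each of its profinite solutions is a limit of solutions.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If the labels lie in a subgroup $P\leq G$, then a profinite solution over $P$ gives one over $G$, and a solution in $G$ can be translated into $P$. For overgroups of finite index (a case of \cite{EGLM}), reduce modulo the normal core. Over a finitely generated abelian group $A$, a system with edge set $E$ is solvable iff a certain element of $A^E$ lies in a certain subgroup, and all subgroups of $A^E$ are closed.

(b) The hypothesis gives $\ol P=\widehat P$. On each component, a profinite solution is a left translate of one with values in $\ol P$. Apply Lemma~\ref{lem:basic}(b) in $P$.
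\end{proof}

\section{The HL-Property of a Relatively Hyperbolic Group}\label{sec:relhyp}

\subsection{Relative hyperbolicity}
Let $G$ have a finite symmetric generating set $X$ and be hyperbolic relative to $\cP$. We may discard the finite members of $\cP$. Let $\Gamma$ be the Cayley graph of $G$ with respect to the disjoint union of $X$ and the sets $P\setminus\{1\}$, $P\in\cP$. The word \emph{geodesic} always refers to $\Gamma$, whereas \emph{distance} always refers to the word metric $d$ of $X$. A \emph{peripheral coset} is a set $\fp=gP$ with $P\in\cP$. An edge \emph{lies in} $\fp$ if it has a label from $P$ and endpoints in $\fp$. A subgroup $H$ is \emph{relatively quasiconvex} if all geodesics with endpoints in $H$ stay within a bounded distance of $H$.

We use the following known facts.

\begin{enumerate}
\item[(H1)] For each $k$ there is $\varepsilon$ such that, if the corresponding endpoints of two geodesics are within distance $k$, then every vertex of one is within distance $\varepsilon$ of a vertex of the other \cite[Proposition 3.15]{Os}.
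\item[(H2)] There is $\delta$ such that every vertex on a side of a geodesic triangle is within distance $\delta$ of a vertex on one of the other two sides \cite[Theorem 3.26]{Os}.
\item[(H3)] There is $D$ with the following property. If one side of a geodesic polygon with at most $n$ sides is an edge lying in a peripheral coset $\fp$, and no other edge of the polygon lies in $\fp$, then the endpoints of that side are within distance $nD$ \cite[Proposition 3.2]{Os2}.
\item[(H4)] Each $P\in\cP$ is finitely generated. If $P,P'\in\cP$ and $P\cap gP'g^{-1}$ is infinite, then $P=P'$ and $g\in P$ \cite[Propositions 2.29 and 2.36]{Os}.
\item[(H5)] Subgroups of members of $\cP$ are relatively quasiconvex. So are conjugates, subgroups of finite index and finite intersections of relatively quasiconvex subgroups. If $K$ is relatively quasiconvex, there are conjugates $Q_1,\dots,Q_r$ of members of $\cP$ such that $K$ is generated by the groups $K\cap Q_j$ and a finite set. If $K$ is also finitely generated, then so is its intersection with any conjugate of a member of $\cP$. See \cite[Theorems 1.2 and 9.1]{Hr} and \cite[Proposition 2.29]{Os}.
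\end{enumerate}

For the rest of this section $\cC$ is the class of finitely generated relatively quasiconvex subgroups of $G$.

\begin{thm}[Minasyan--Mineh {\cite[Theorem 1.8]{MM}}]\label{thm:MM}
If all members of $\cC$ are closed and all members of $\cP$ have the RZ-property, then all finite products of members of $\cC$ are closed.
\end{thm}

The implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:A} follows from Lemma~\ref{lem:basic}(a) and the argument for subgroups in Lemma~\ref{lem:sub}(a). \emph{From now on we assume} (ii). Then $G\leq\widehat G$, and Lemma~\ref{lem:sub}(b) applies to each $P\in\cP$. By Theorem~\ref{thm:MM} and Lemma~\ref{lem:basic},
\begin{equation}\label{eq:rank1}
\text{profinite solutions of $\cC$-systems of rank at most $1$ are limits of solutions.}
\end{equation}
Applied to two parallel edges, this gives
\begin{equation}\label{eq:two}
\ol C\cap\ol{C'}=\ol{C\cap C'}\qquad\text{for all $\cC$-cosets $C,C'$.}
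\end{equation}

\subsection{Finitely generated enlargements}
The following lemma will let us apply \eqref{eq:rank1} to intersections that are not finitely generated. Enlargements of this kind come from \cite{MP,MMP}. We give a proof because we need the constant to be independent of $N$.

\begin{lem}\label{lem:enlarge}
Let $K\leq G$ be closed and relatively quasiconvex. There is $\rho$ such that for every $N\nf G$ there is $L\in\cC$ with $K\leq L\leq KN$ such that every geodesic with endpoints in $L$ stays within distance $\rho$ of $L$.
\end{lem}

\begin{proof}
Let $Q_j=g_jP_jg_j^{-1}$ be as in (H5). By (H1) there is $\rho_0$ such that a geodesic whose endpoints are within $\max_jd(1,g_j)$ of a left coset of $K$ stays within $\rho_0$ of that coset. Each set $Ks\cap g_jP_j$ is empty or a right coset of $K\cap Q_j$. Hence there is $\rho_1$ such that every point of $g_jP_j$ within $\rho_0$ of $K$ is within $\rho_1$ of $K\cap Q_j$. Since $K$ is closed, we may shrink $N$ so that every element of $KN\setminus K$ has length greater than $2\rho_1+12D$. Put
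\[
L=\langle K,\,N\cap Q_1,\dots,N\cap Q_r\rangle\leq KN.
\]
This group is generated by a finite set and by subgroups of finite index of the $Q_j$, so it is finitely generated.

It suffices to consider a geodesic $q$ from $1$ to some $g\in L\setminus K$. Write $g=k_0n_1k_1\cdots n_mk_m$ with $k_i\in K$, $n_i\in N\cap Q_{j(i)}$ and $m$ minimal. Put
\[
u_i=k_0n_1\cdots n_{i-1}k_{i-1}\quad(1\leq i\leq m+1),\qquad \fp_i=u_ig_{j(i)}P_{j(i)}\quad(1\leq i\leq m).
\]
By minimality $n_i\notin K$. Also $\fp_i\neq\fp_{i+1}$, since otherwise $k_iQ_{j(i+1)}k_i^{-1}=Q_{j(i)}$ and $n_ik_in_{i+1}\in(N\cap Q_{j(i)})k_i$.

For $1\leq i<m$ take a geodesic from $u_in_ig_{j(i)}\in\fp_i$ to $u_{i+1}g_{j(i+1)}\in\fp_{i+1}$. Pass to a subpath $\gamma_i$ that meets $\fp_i$ exactly in its first vertex $b_i$ and $\fp_{i+1}$ exactly in its last vertex $a_{i+1}$. In the same way obtain $\gamma_0$ from $b_0=1$ to $a_1\in\fp_1$, and $\gamma_m$ from $b_m\in\fp_m$ to $a_{m+1}=g$. Each $\gamma_i$ stays within $\rho_0$ of $u_{i+1}K$, which equals $u_in_iK$ for $i\geq1$. So $a_i$ is within $\rho_1$ of $u_iK$ and $b_i$ is within $\rho_1$ of $u_in_iK$. As $Kn_iK\subseteq KN\setminus K$, we get
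\begin{equation}\label{eq:long}
d(a_i,b_i)>12D\qquad(1\leq i\leq m).
\end{equation}

Call a geodesic an \emph{approach} to $\fp$ if it meets $\fp$ exactly in its last vertex. We claim that every approach from $1$ to $\fp_i$ ends within $4D$ of $a_i$. For $i=1$, apply (H3) to the triangle formed with $\gamma_0$ and an edge in $\fp_1$. Suppose the claim holds for $i$. Let $\alpha$ and $\alpha'$ be approaches from $1$ to $\fp_{i+1}$ and $\fp_i$, ending at $c$ and $c'$. Consider the pentagon formed by $\alpha'$, an edge in $\fp_i$, the path $\gamma_i$, an edge in $\fp_{i+1}$, and $\alpha$. If $\alpha$ missed $\fp_i$, then (H3) would give $d(c',b_i)\leq5D$, contrary to \eqref{eq:long}. So $\alpha$ meets $\fp_i$. Now a final segment of $\alpha$, an edge in $\fp_{i+1}$, the path $\gamma_i$ and an edge in $\fp_i$ form a quadrilateral, and (H3) gives $d(c,a_{i+1})\leq4D$. This proves the claim. By symmetry, every approach from $g$ to $\fp_i$ ends within $4D$ of $b_i$.

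If $q$ missed $\fp_i$, then $q$, approaches to $\fp_i$ from $1$ and from $g$, and an edge in $\fp_i$ would form a quadrilateral giving $d(a_i,b_i)\leq12D$. So $q$ meets $\fp_i$. Its first and last vertices $a_i',b_i'$ in $\fp_i$ are within $4D$ of $a_i,b_i$, and they are equal or adjacent on $q$. Put $b_0'=1$ and $a_{m+1}'=g$. Every vertex of $q$ then lies on the subpath between $b_i'$ and $a_{i+1}'$ for some $0\leq i\leq m$. The endpoints of this subpath are within $\rho_0+4D$ of $u_{i+1}K\subseteq L$. By (H1), the subpath stays within a distance of $L$ that depends only on $K$.
\end{proof}

\subsection{Galaxies}
Fix a nonprincipal ultrafilter on $\mathbb N$. Let $G^*\geq G$ be the ultrapower of $G$, and let $C^*\subseteq G^*$ be the ultrapower of $C\subseteq G$. Geodesics and peripheral cosets in $G^*$ are ultraproducts of geodesics and peripheral cosets in $G$. By {\L}o\'s's theorem, (H1)--(H3) hold for them.

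Fix also a decreasing sequence $N_n\nf G$ that is cofinal among the subgroups of finite index. Taking limits along the ultrafilter defines a surjective homomorphism
\[
\sigma:G^*\to\widehat G,\qquad\text{with }\sigma(C^*)=\ol C\text{ for all }C\subseteq G.
\]

A \emph{galaxy} is a coset $xG\subseteq G^*$, that is, a class of points at finite distance from each other. For galaxies $a,b$, let $I(a,b)$ be the set of galaxies met by a geodesic from a point of $a$ to a point of $b$. By (H1) it does not depend on the choices.

\begin{lem}\label{lem:int}
Let $o,a,b$ be galaxies.
\begin{enumerate}
\item[\rm (a)] $I(a,b)=I(b,a)$. This set has a linear order with least element $a$ and greatest element $b$ such that, for $c,c'\in I(a,b)$, the set $I(c,c')$ is the closed segment between $c$ and $c'$.
\item[\rm (b)] If $a\neq b$ meet a common peripheral coset, then $I(a,b)=\{a,b\}$ and the coset is unique.
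\item[\rm (c)] There are $a'\in I(o,a)\cap I(a,b)$, $b'\in I(o,b)\cap I(a,b)$ and $o'\in I(o,a')\cap I(o,b')$ that either all coincide or all meet a common peripheral coset.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A geodesic with one vertex shows that $I(c,c)=\{c\}$. So the vertices of a geodesic that lie in a given galaxy form a convex subset of it. Order the galaxies by their position on a geodesic from $a$ to $b$, and note that subpaths of geodesics are geodesics.

(b) The first assertion is clear. Let $x\in a$ and $xp\in b$, where $p\in P^*\setminus G$. Any peripheral coset meeting $a$ and $b$ has the form $xgP'^*$ and contains $xpg'$, for some $g,g'\in G$. Then $p\in(P\cap gP'g'^{-1})^*$, so $P\cap gP'g'^{-1}$ is infinite. Hence so is $P\cap gP'g^{-1}$. By (H4) the coset is $xP^*$.

(c) Take a geodesic triangle with corners in $o,a,b$. On the side from $a$ to $b$, let $w$ be the last vertex within $\delta$ of the side joining $o$ and $a$. If $w$ is the endpoint, take $o'=a'=b'=b$. Otherwise, by (H2), the next vertex $w'$ is within $\delta$ of the side joining $o$ and $b$. Put $a'=wG$ and $b'=w'G$. If $a'=b'$, take $o'=a'$. If not, the edge from $w$ to $w'$ lies in a peripheral coset $\fp$. Take geodesics from a point of $o$ to $w$ and to $w'$. By (H3), their first vertices in $\fp$ lie in the same galaxy, and we take this galaxy as $o'$.
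\end{proof}

A \emph{tree of blocks} on a finite set $S$ is a family of subsets of $S$, called \emph{blocks}, each with at least two elements, such that the bipartite incidence graph between $S$ and the blocks is a tree.

\begin{lem}\label{lem:skeleton}
Every finite nonempty set $S_0$ of galaxies is contained in a finite set $S$ of galaxies carrying a tree of blocks with the following properties.
\begin{enumerate}
\item[\rm (a)] If a block has at least three elements, they all meet one peripheral coset.
\item[\rm (b)] Any $a,b\in S_0$ are joined by a sequence $a=s_0,\dots,s_l=b$ in $S\cap I(a,b)$ whose consecutive terms are distinct and lie in a common block.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $o\in S_0$. Let $S$ consist of $S_0$ and, for all $a,b\in S_0$, galaxies $o',a',b'$ as in Lemma~\ref{lem:int}(c). Write $c\leq c'$ if $c\in I(o,c')$. By Lemma~\ref{lem:int}(a), this is a partial order with least element $o$ in which the predecessors of any element form a chain. So $S$ is a rooted tree, where the parent of $c\neq o$ is the greatest element of $S$ strictly below $c$.

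Declare two children $c,c'$ of $p$ equivalent if $c=c'$ or if $p,c,c'$ meet a common peripheral coset. By the uniqueness in Lemma~\ref{lem:int}(b), this is an equivalence relation. Let the blocks be the sets consisting of a vertex $p$ and one class of its children. They form a tree of blocks satisfying (a).

Let $a,b\in S_0$. Passing repeatedly to parents leads from $a$ to $a'$ inside $I(a,a')\subseteq I(a,b)$, and likewise from $b$ to $b'$. Suppose $a'\neq b'$. Then $o',a',b'$ meet a common peripheral coset and $o'\leq a',b'$. By Lemma~\ref{lem:int}(b), each of $a',b'$ is $o'$ or a child of $o'$. Hence $a'$ and $b'$ lie in a common block. This proves (b).
\end{proof}

\subsection{Tracking}
We now introduce a condition intermediate between being a solution in $G^*$ and being a profinite solution. For $x\in G^*$ and a $\cC$-coset $C$, put
\[
T(x,C)=\{w\in G^*:\sigma(x^{-1}w)\in\ol C\}.
\]

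\begin{defn}
A pair $(x,y)$ of elements of $G^*$ \emph{tracks} $C$ if $y\in T(x,C)$ and there is $\rho\in\mathbb N$ such that all vertices of a geodesic from $xG$ to $yG$ are within distance $\rho$ of $T(x,C)$. A map $x:V\to G^*$ \emph{tracks} a $\cC$-system if $(x(u),x(v))$ tracks $C_e$ for every edge $e$ from $u$ to $v$.
\end{defn}

By (H1) the choice of the geodesic is immaterial.

\begin{lem}\label{lem:track}
Let $C$ be a $\cC$-coset with group $H$, and let $g,g'\in G$.
\begin{enumerate}
\item[\rm (a)] If $(x,y)$ tracks $C$, then $(y,x)$ tracks $C^{-1}$, the pair $(xg,yg')$ tracks $g^{-1}Cg'$, and $(x,y)$ tracks every $\cC$-coset containing $C$.
\item[\rm (b)] If $x^{-1}y\in C^*$, then $(x,y)$ tracks $C$.
\item[\rm (c)] If $\sigma(x^{-1}y)\in\ol C$ and $x^{-1}y\in(gPg')^*$ with $P\in\cP$, then $(x,y)$ tracks $C$.
\item[\rm (d)] If $(x,y)$ and $(y,z)$ track $H$, then so does $(x,z)$.
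\item[\rm (e)] If $(x,y)$ tracks $C$, then $T(x,C)$ meets every galaxy in $I(xG,yG)$, and any two points of $T(x,C)$ that lie in such galaxies track $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $C=cH$ and $T=T(x,C)$, and note that $xc\in T$. For (a), we have $T(y,C^{-1})=Tc^{-1}$ and $T(xg,g^{-1}Cg')=Tg'$. Part (b) is the relative quasiconvexity of $H$. In (c) there is a geodesic from $xG$ to $yG$ with at most one edge, and $T$ meets both galaxies. Part (d) follows from (H2), since $T(x,H)=T(y,H)$. For (e), note that $T(w,H)=T$ for all $w\in T$, and pass to a subpath.
\end{proof}

\begin{lem}\label{lem:bundle}
If $(x,y)$ tracks $C_1,\dots,C_r$, then $\sigma(x^{-1}y)\in\ol{C_1\cap\dots\cap C_r}$.
\end{lem}

\begin{proof}
We may assume $x=1$. Since the $C_i$ are closed, we may also assume $y\neq1$. Write $C_i=c_iH_i$ and fix a geodesic from $1$ to $y$. There is a finite set $B\subseteq G$, containing $1$ and all $c_i$, such that for each vertex $w$ of the geodesic and each $i$ we have $\sigma(ws)\in\ol{C_i}$ for some $s\in B$.

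Let $Y$ be a one-element subset of $X$ or a member of $\cP$, and let $D_i=s_iH_is_i'^{-1}$ with $s_i,s_i'\in B$. Then
\[
\ol Y\cap\bigcap_i\ol{D_i}=\ol{Y\cap\bigcap_iD_i}.
\]
If $Y$ has one element, this holds because the $D_i$ are closed. If $Y=P$, then $\ol P\cap\ol{D_i}=\ol{P\cap D_i}$ by \eqref{eq:two}. By (H5) each $P\cap D_i$ is empty or a coset of a finitely generated subgroup, so Lemma~\ref{lem:sub}(b), applied to $r$ parallel edges, gives the equality.

Fix $N\nf G$. There are finitely many choices of $Y,D_1,\dots,D_r$. By compactness there is $M\nf G$ such that, for all of them,
\begin{equation}\label{eq:M}
Y\cap\bigcap_iD_iM\subseteq\Big(\bigcap_iD_i\Big)N.
\end{equation}
By {\L}o\'s's theorem there are a geodesic $1=w_0,w_1,\dots,w_m$ in $G$ with $m\geq1$, and elements $s_{i,j}\in B$, such that $w_m$ is congruent to $\sigma(y)$ modulo $M\cap N$ and $w_js_{i,j}\in C_iM$ for all $i,j$. We may take $s_{i,0}=c_i$ and $s_{i,m}=1$. Each $w_{j-1}^{-1}w_j$ lies in one of the sets $Y$ and in all the sets $s_{i,j-1}H_is_{i,j}^{-1}M$. By \eqref{eq:M} it is congruent modulo $N$ to some
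\[
p_j\in\bigcap_is_{i,j-1}H_is_{i,j}^{-1}.
\]
Then $p_1\cdots p_m$ lies in $\bigcap_ic_iH_i$ and is congruent to $\sigma(y)$ modulo $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A} (ii)$\Rightarrow$(i)}

\begin{defn}
A $\cC$-system $\Theta$ is \emph{tree-like} if its vertex set carries a tree of blocks such that every edge joins two distinct vertices of a block, and every block with at least three elements is \emph{peripheral}. The latter means that there are $P\in\cP$ and elements $g_a\in G$, for $a$ in the block, such that the label of every edge from $a$ to $b$ in the block is contained in $g_aPg_b^{-1}$.
\end{defn}

\begin{lem}\label{lem:treelike}
If $y$ tracks a tree-like system $\Theta$, then $\sigma\circ y$ is a limit of solutions of $\Theta$.
\end{lem}

\begin{proof}
For a block with two elements, orient all its edges in the same direction and apply Lemma~\ref{lem:bundle}. For a larger block, a substitution moves all labels into $P$, and Lemma~\ref{lem:sub}(b) applies. So, given $N\nf G$, each block has a solution congruent to $\sigma\circ y$ modulo $N$. List the blocks so that each one after the first meets the union of the earlier ones in exactly one vertex. Multiplying the solution of each successive block on the left by an element of $N$, we make it agree with the earlier solutions at that vertex.
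\end{proof}

\begin{lem}\label{lem:arbor}
Suppose that $x:V\to G^*$ tracks a $\cC$-system $\Sigma$. Then there are a tree-like system $\Theta$ with vertex set $S$, a map $y:S\to G^*$ tracking $\Theta$, a map $\pi:V\to S$ and elements $h_v\in G$ such that $x(v)=y(\pi v)h_v$ for all $v\in V$, and such that the following holds. Whenever $y'$ solves (respectively, tracks) $\Theta$, the map $v\mapsto y'(\pi v)h_v$ solves (respectively, tracks) $\Sigma$.
\end{lem}

\begin{proof}
Put $\pi v=x(v)G$ and apply Lemma~\ref{lem:skeleton} to $S_0=\pi(V)$. Choose $y(a)\in a$ for each $a\in S$, and define $h_v$ by $x(v)=y(\pi v)h_v$.

Consider an edge $e$ from $u$ to $v$ with label $C=cH$. If $\pi u=\pi v$, then $h_u^{-1}h_v\in G\cap\ol C=C$, so $e$ is satisfied for every $y'$. Otherwise join $\pi u$ to $\pi v$ by a sequence $s_0,\dots,s_l$ as in Lemma~\ref{lem:skeleton}(b). By Lemma~\ref{lem:track}(e) there are $t_j\in G$ with $y(s_j)t_j\in T(x(u),C)$, and we may take $t_0=h_uc$ and $t_l=h_v$. For $1\leq j\leq l$, put into $\Theta$ an edge from $s_{j-1}$ to $s_j$ labeled $t_{j-1}Ht_j^{-1}$. By Lemma~\ref{lem:track}(a),(e), the map $y$ tracks these edges. If $y'$ solves them, then
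\[
(y'(\pi u)h_uc)^{-1}y'(\pi v)h_v\in H,
\]
so $e$ is satisfied. If $y'$ tracks them, then $e$ is tracked, by Lemma~\ref{lem:track}(a),(d).

It remains to make the blocks with at least three elements peripheral. For such a block there are $P\in\cP$ and $g_a\in G$ such that all the points $y(a)g_a$ lie in one left coset of $P^*$. Thus $y(a)^{-1}y(b)\in(g_aPg_b^{-1})^*$ for $a,b$ in the block. Replace the label $C$ of each edge from $a$ to $b$ in the block by $C'=C\cap g_aPg_b^{-1}$. By \eqref{eq:two} we have $\sigma(y(a)^{-1}y(b))\in\ol{C'}$. So $C'$ is nonempty, and it is a $\cC$-coset by (H5). By Lemma~\ref{lem:track}(c), $y$ still tracks the edge. Shrinking labels preserves the last assertion of the lemma.
\end{proof}

\begin{prop}\label{prop:lift}
Every profinite solution $\xi$ of a $\cC$-system $\Sigma$ equals $\sigma\circ x$ for some $x$ that tracks $\Sigma$.
\end{prop}

\begin{proof}
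We use induction on the number of edges. If there are none, the assertion holds because $\sigma$ is onto. Otherwise let $\Sigma'$ be $\Sigma$ with one edge $e$, from $u$ to $v$, removed. Choose $x$ tracking $\Sigma'$ with $\sigma\circ x=\xi$, and apply Lemma~\ref{lem:arbor} to $\Sigma'$ and $x$. Put $\eta=\sigma\circ y$, and let $e'$ be a new edge from $\pi u$ to $\pi v$ labeled $h_uC_eh_v^{-1}$. Then $\eta$ is a profinite solution of $\Theta$ and of $e'$. It suffices to find $y'$ with $\sigma\circ y'=\eta$ that tracks both $\Theta$ and $e'$.

For each $n$, define a system $\Lambda_n$ on $S$ with the following edges.
\begin{enumerate}
\item[(1)] The edge $e'$.
\item[(2)] For each block with at least three elements, a maximal forest among the edges of that block. The label of each such edge, from $a$ to $b$ say, is enlarged to $g_aPg_b^{-1}$.
\item[(3)] For each block $\{a,b\}$ that contains edges, one edge from $a$ to $b$, labeled as follows. Orient the edges of the block from $a$ to $b$, and let $C_1,\dots,C_r$ be their labels. By Lemma~\ref{lem:bundle}, $\bigcap_iC_i$ is a coset $cK$ whose closure contains $\eta(a)^{-1}\eta(b)$. The group $K$ is closed and relatively quasiconvex. Let $L_n$ be the group given by Lemma~\ref{lem:enlarge} for $K$ and $N_n$. The label is $cL_n$.
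\end{enumerate}
The edges in (2) and (3) form a forest. So $\Lambda_n$ is a $\cC$-system of rank at most $1$, and $\eta$ is a profinite solution of it. By \eqref{eq:rank1} it has a solution $y_n$ congruent to $\eta$ modulo $N_n$. Let $y':S\to G^*$ be defined by the sequence $(y_n)$. Then $\sigma\circ y'=\eta$.

The map $y'$ tracks $e'$ by Lemma~\ref{lem:track}(b). The endpoints $a,b$ of an edge in a block of type (2) are connected in the chosen forest. So $y'(a)^{-1}y'(b)\in(g_aPg_b^{-1})^*$, and $y'$ tracks the edge by Lemma~\ref{lem:track}(c).

Finally, consider a block of type (3). A geodesic from $y_n(a)c$ to $y_n(b)$ stays within $\rho$ of the set $y_n(a)cL_n\subseteq y_n(a)C_iN_n$, where $\rho$ does not depend on $n$. Any sequence of points $w_n\in y_n(a)C_iN_n$ defines a point of $T(y'(a),C_i)$. Hence $(y'(a),y'(b))$ tracks every $C_i$.
\end{proof}

Now let a $\cC$-system $\Sigma$ have a profinite solution. By Proposition~\ref{prop:lift} some map tracks $\Sigma$. The system $\Theta$ of Lemma~\ref{lem:arbor} has a solution by Lemma~\ref{lem:treelike}, and hence so does $\Sigma$. This proves Theorem~\ref{thm:A}. \qed

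\subsection{Groups with the HL-property}
We first recover Theorem~\ref{thm:EG}, without assuming that the factors are finitely generated. If $G_1$ and $G_2$ have the HL-property, then they are LERF, and so is $G_1*G_2$ by \cite{Bu}. The labels of a given system lie in some $K=K_1*K_2$ with $K_i\leq G_i$ finitely generated. The group $K$ is hyperbolic relative to $K_1$ and $K_2$, and all its finitely generated subgroups are relatively quasiconvex. So $K$ has the HL-property by Theorem~\ref{thm:A}, and the system is approximable by Lemma~\ref{lem:sub}(b).

For Kleinian groups and direct products we must also allow subgroups that are not relatively quasiconvex. Call a subgroup \emph{virtually coabelian} if it contains the commutator subgroup of a subgroup of finite index.

\begin{prop}\label{prop:coab}
Let $G$ satisfy condition {\rm(ii)} of Theorem~\ref{thm:A}, with all $P\in\cP$ virtually abelian, and let $d\geq0$. Let $\Sigma$ be a system over $G\times\Z^d$ in which the group of each label is either $H\times\Z^d$ with $H\in\cC$, or virtually coabelian. Then $\Sigma$ is approximable.
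\end{prop}

\begin{proof}
Choose $N\nf G$ such that $N\cap P$ is abelian for all $P\in\cP$ and $[N,N]$ lies in the group of each label of the second kind. Put $A=N/[N,N]$. Let $(\xi,\mu)$ be a profinite solution, with $\xi:V\to\widehat G$ and $\mu:V\to\widehat\Z^d$.

The edges of the first kind form a $\cC$-system over $G$. Apply Proposition~\ref{prop:lift} and Lemmas~\ref{lem:arbor} and~\ref{lem:treelike} to it. We obtain $\Theta$, $\pi$, $h_v$ and a limit $\eta$ of solutions of $\Theta$ with $\xi(v)=\eta(\pi v)h_v$. Fix a solution $y_0$ of $\Theta$ congruent to $\eta$ modulo $N$. Let $Z$ be the set of $z\in N^S$ such that the pointwise product $zy_0$ solves $\Theta$. Then $\eta y_0^{-1}$ lies in the closure of $Z$.

We claim that the image $\Phi$ of $Z$ in $A^S$ is a subgroup. The set $Z$ consists of the solutions in $N$ of a system with the same graph as $\Theta$, whose labels $y_0(a)Cy_0(b)^{-1}\cap N$ are subgroups. In a block with two elements these subgroups can be replaced by their intersection. In a connected component of a peripheral block they all lie in one conjugate of $N\cap P$, which is abelian. In both cases the solutions of the block map onto a subgroup of the corresponding power of $A$. Solutions of different blocks whose images agree on common vertices can be glued along the tree, after left multiplication by elements of $[N,N]$. This proves the claim.

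Put $f_v=y_0(\pi v)h_v$. For all $z\in Z$ and $m\in(\Z^d)^V$, the map $v\mapsto(z(\pi v)f_v,m_v)$ satisfies the edges of the first kind. It satisfies an edge $e$ of the second kind, from $u$ to $v$, iff
\[
(z(\pi u)^{-1}z(\pi v),\,m_v-m_u)\in f_uC_ef_v^{-1}\cap(N\times\Z^d).
\]
The set on the right is the preimage of a coset $\Psi_e$ in $A\times\Z^d$. So it suffices that the image of the group $\Phi\times(\Z^d)^V$, under the evident homomorphism to $\prod_e(A\times\Z^d)$, meets the coset $\prod_e\Psi_e$. The pair $(\eta y_0^{-1},\mu)$ shows that the closures of these two sets meet. In a finitely generated abelian group the sum of two subgroups is closed, so the sets themselves meet.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
We use Lemma~\ref{lem:sub}(a) freely. The structural facts quoted in (b), (c) and (e) are also collected in \cite[Section 21]{MM}.

(a) This is Theorem~\ref{thm:A} with $\cP=\emptyset$.

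(b) A limit group is hyperbolic relative to finitely generated abelian subgroups, and all its finitely generated subgroups are relatively quasiconvex \cite{Da}. It is LERF by \cite{Wil}.

(c) After passing to a subgroup of finite index, the group is isomorphic to a torsion-free geometrically finite Kleinian group. Such a group is hyperbolic relative to finitely generated virtually abelian subgroups and is LERF \cite{Ag}. By the tameness and covering theorems, each of its finitely generated subgroups is either geometrically finite, and hence relatively quasiconvex, or a virtual fiber subgroup. A virtual fiber subgroup contains the kernel of a homomorphism from a subgroup of finite index onto $\Z$, so it is virtually coabelian. Apply Proposition~\ref{prop:coab} with $d=0$.

(d) Let $L\leq F\times\Z^d$ be finitely generated, let $H$ be its projection to $F$, and put $B=L\cap\Z^d$. Then $L=\{(h,m)\in H\times\Z^d:m+B=\theta(h)\}$ for a homomorphism $\theta:H\to\Z^d/B$. By M.~Hall's theorem \cite{MH}, $H$ is a retract of a subgroup $F_0$ of finite index in $F$, so $\theta$ extends to $F_0$. The extension defines in the same way a virtually coabelian subgroup $L'$ with $L=(H\times\Z^d)\cap L'$. Replace each edge labeled $gL$ by two parallel edges labeled $g(H\times\Z^d)$ and $gL'$, and apply Proposition~\ref{prop:coab}.

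(e) Such a group is LERF \cite{Wi}. It is hyperbolic relative to fundamental groups of finite graphs of infinite cyclic groups, and all its finitely generated subgroups are relatively quasiconvex \cite{BW}. The peripheral subgroups are balanced, and so are virtually of the form $F\times\Z$ \cite{Le}. They have the HL-property by (d), and Theorem~\ref{thm:A} applies.
\end{proof}

\section{The RZ-Property Does Not Imply the HL-Property}\label{sec:counter}

The construction rests on a simple count. In a central extension, a system of rank $k$ that is solvable modulo the center can be made solvable by imposing at most $k$ central relations. We will impose such relations in batches of at most $k$, while protecting one system that needs $k+1$ of them at once.

\subsection{Lamplighter groups}
Let $R=\mathbb F_p[t,t^{-1}]$ with $p$ prime. For an $R$-module $M$, the group $M\rtimes\Z$ has the multiplication $(m,n)(m',n')=(m+t^nm',n+n')$. Lamplighter groups are known to be LERF; see \cite{GK}. We need more.

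\begin{prop}\label{prop:lamp}
If $M$ is a finitely generated $R$-module, then $M\rtimes\Z$ has the HL-property.
\end{prop}

\begin{proof}
Let $\Sigma$ be a system on finitely generated subgroups with a profinite solution $\xi$. A label whose group lies in $M$ is finite, and we may replace it by one of its elements so that $\xi$ remains a profinite solution. Choose $s\geq1$ that lies in the projection to $\Z$ of the group of every other label, and reduce modulo $M\rtimes s\Z$. This is a group of the same kind, since $M$ is finitely generated over $\mathbb F_p[t^s,t^{-s}]$. So we may assume that the group of every label is trivial or projects onto $\Z$.

For $n\in\Z$ put $[n]=(t^n-1)/(t-1)\in R$. A subgroup $H$ that projects onto $\Z$ has the form
\[
H=\{(m+[n]m_H,\,n):m\in M_H,\ n\in\Z\},
\]
where $M_H=H\cap M$ is a submodule and $(m_H,1)\in H$. For trivial $H$ put $M_H=0$ and $m_H=0$. Write $x(v)=(m_v,n_v)$. An edge from $u$ to $v$ labeled $(c,j)H$ expresses that
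\begin{equation}\label{eq:lampedge}
m_v-m_u-t^{n_u}c-([n_v]-[n_u+j])m_H\in M_H
\end{equation}
and, if $H$ is trivial, that $n_v=n_u+j$. Call the latter equations the \emph{difference conditions}.

We have $t^n=1+(t-1)[n]$ and $[n+j]=[j]+t^j[n]$. So the left side of \eqref{eq:lampedge} is an affine function of $m_u,m_v,[n_u],[n_v]$ over $R$. Let $Q$ be the cokernel of the map $M^V\to\bigoplus_eM/M_{H_e}$ whose $e$-coordinate is $m_v-m_u$. Then there are $q,q_v\in Q$ such that $\Sigma$ has a solution iff some $n\in\Z^V$ satisfies the difference conditions and
\begin{equation}\label{eq:Q}
q+\sum_{v\in V}[n_v]q_v=0.
\end{equation}

Let $\nu_v\in\widehat\Z$ be the image of $\xi(v)$. Then $\nu$ satisfies the difference conditions. For $l\geq1$, the subgroup $[l]M\rtimes l\Z$ is normal of finite index, and $[n]$ modulo $[l]$ depends only on $n$ modulo $l$. The same computation in the quotient by this subgroup shows that \eqref{eq:Q} holds modulo $[l]Q$ whenever $n\equiv\nu\pmod l$.

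Since $R$ is a principal ideal domain, $Q=R^f\oplus Q_0$ with $Q_0$ finite. If $t^r$ acts trivially on $Q_0$, then $l_0=pr$ satisfies $[l_0]Q_0=0$. So the $Q_0$-component of \eqref{eq:Q} holds for every $n\equiv\nu\pmod{l_0}$.

Multiply the $R^f$-component by $t-1$, and add an index $0$ with $n_0=\nu_0=0$. It becomes an equivalent equation
\begin{equation}\label{eq:free}
\sum_{v\in V\cup\{0\}}t^{n_v}w_v=0,\qquad w_v\in R^f,
\end{equation}
which holds modulo $t^l-1$ whenever $n\equiv\nu\pmod l$. Write $u\sim v$ if $\nu_u-\nu_v\in\Z$. Choose a representative $a$ of each class, with $0$ representing its own class, and put
\[
w^{(a)}=\sum_{v\sim a}t^{\nu_v-\nu_a}w_v.
\]
Consider the elements $\nu_a+i\in\widehat\Z$, where $a$ is a representative and $t^i$ occurs in $w^{(a)}$. They are pairwise distinct, so they remain distinct modulo some $l$. As \eqref{eq:free} holds modulo $t^l-1$, every $w^{(a)}$ is zero.

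Now choose integers $n_a\equiv\nu_a\pmod{l_0}$ with $n_0=0$, and put $n_v=n_a+(\nu_v-\nu_a)$ for $v\sim a$. Then $n$ satisfies \eqref{eq:free}, the $Q_0$-component of \eqref{eq:Q}, and the difference conditions.
\end{proof}

\subsection{A central extension}
From now on $p=2$, and $k\geq1$ is fixed. Let $\Delta$ be the group of all matrices
\[
\begin{pmatrix}1&f&h\\0&t^n&g\\0&0&1\end{pmatrix},\qquad f,g,h\in R,\ n\in\Z.
\]
In terms of matrix units, put
\[
a=1+E_{12},\quad b=1+E_{23},\quad \tau=\operatorname{diag}(1,t,1),\quad z(h)=1+hE_{13}.
\]
Then $a_n=\tau^na\tau^{-n}=1+t^{-n}E_{12}$ and $b_n=\tau^nb\tau^{-n}=1+t^nE_{23}$, and
\begin{equation}\label{eq:comm}
b_nab_na=z(t^n).
\end{equation}
So $a,b,\tau$ generate $\Delta$. The subgroup $z(R)$ is central, and $\Delta/z(R)\cong R^2\rtimes\Z$ is metabelian.

For an $\mathbb F_2$-subspace $W\leq R$ we write $\Delta/W$ for $\Delta/z(W)$. A system over $\Delta$ is regarded as a system over any quotient by taking images of the labels. Call a subspace \emph{periodic} if it contains $(t^l-1)R$ for some $l\geq1$.

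\begin{lem}\label{lem:periodic}
If $U$ is periodic, then $\Delta/U$ has the HL-property.
\end{lem}

\begin{proof}
Let $(t^l-1)R\leq U$. The kernel of $\Delta\to\mathrm{GL}_3(R/(t^l-1)R)$ has finite index and meets $z(R)$ inside $z(U)$. Its image in $\Delta/U$ therefore embeds in $\Delta/R$. Apply Proposition~\ref{prop:lamp} and Lemma~\ref{lem:sub}(a).
\end{proof}

Let $T=\langle\tau\rangle$. Define a system $\Sigma_k$ as follows. There is an edge labeled $T$ from a vertex $u$ to a vertex $v$. For each $i=0,\dots,k$ there is a path of four edges from $v$ back to $u$, with its own interior vertices, labeled in order by
\[
\tau^ibT,\qquad aT,\qquad bT,\qquad\{a\}.
\]
This system has rank $k+1$. A \emph{run} is a set of monomials $\{t^n,t^{n+1},\dots,t^{n+k}\}$ with $n\in\Z$.

\begin{lem}\label{lem:run}
$\Sigma_k$ has a solution in $\Delta/W$ iff $W$ contains a run.
\end{lem}

\begin{proof}
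The system is solvable iff there is $n$ such that, for each $i$, there are integers $\alpha,\beta,\gamma$ with
\[
\tau^{n+i}b\,\tau^\alpha a\,\tau^\beta b\,\tau^\gamma a\in z(W).
\]
This element lies in $z(R)$ only if $n+i+\alpha+\beta+\gamma=0$, in which case it equals $b_{n+i}\,a_{n+i+\alpha}\,b_{n+i+\alpha+\beta}\,a_0$. That product lies in $z(R)$ iff $\alpha=-(n+i)$ and $\beta=n+i$. It then equals $z(t^{n+i})$ by \eqref{eq:comm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
A \emph{condition} is a pair $(W,U)$ of subspaces $W\leq U\leq R$ such that $W$ is finite and contains no run, while $U$ is periodic and contains a run. For example, $(0,R)$ is a condition. A condition $(W',U')$ \emph{extends} $(W,U)$ if $W\leq W'$ and $U'\leq U$.

\begin{lem}\label{lem:step}
For every condition $(W,U)$ there is $U'$ with $W\leq U'\leq U$ such that $(W',U')$ is a condition whenever $W\leq W'\leq U'$ and $\dim W'/W\leq k$.
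\end{lem}

\begin{proof}
Choose $r$ such that all exponents occurring in elements of $W$ lie in $[-r,r]$. Let $E$ be the span of the $t^j$ with $|j|\leq r+k$. Let $(t^l-1)R\leq U$. Shifting a run of $U$ by a multiple of $l$ gives another run of $U$, so $U$ contains a run $t^n,\dots,t^{n+k}$ with $n>r+k$. Choose a multiple $l'$ of $l$ with $l'>n+r+2k$, and put
\[
U'=W+\operatorname{span}(t^n,\dots,t^{n+k})+(t^{l'}-1)R.
\]
Then $U'\leq U$ is periodic and contains a run. The highest and lowest exponents of a nonzero multiple of $t^{l'}-1$ differ by at least $l'$. Hence $U'\cap E=W$.

Suppose that a subspace $W'$ as in the statement contains a run. A run has $k+1$ elements and $\dim W'/W\leq k$, so some nonzero linear combination of these elements lies in $W$. Thus one exponent of the run lies in $[-r,r]$. The whole run then lies in $U'\cap E=W$, a contradiction.
\end{proof}

\begin{lem}\label{lem:dense}
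Let $(W,U)$ be a condition.
\begin{enumerate}
\item[\rm (a)] For every system $\Sigma$ over $\Delta$ of rank at most $k$, there is an extension $(W',U')$ such that $\Sigma$ is solvable in $\Delta/W'$ or unsolvable in $\Delta/U'$.
\item[\rm (b)] For every $N\nf\Delta$ there is an extension $(W',U')$ with $z(U')\leq z(W')N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $U'$ from Lemma~\ref{lem:step}. If $\Sigma$ is unsolvable in $\Delta/U'$, take $W'=W$. Otherwise lift a solution to $\Delta$. Proceeding along a maximal forest of the graph, multiply the values by elements of the central subgroup $z(U')$ so that all edges of the forest are satisfied exactly. At most $k$ edges remain, and each is satisfied up to a factor $z(h_e)$ with $h_e\in U'$. Let $W'$ be spanned by $W$ and these $h_e$.

(b) The subspace $R_N=\{h:z(h)\in N\}$ has finite codimension. Take $U'$ from Lemma~\ref{lem:step}. If $U'\leq W+R_N$, then $(W,U')$ is as required. Otherwise adjoin to $W$ one element of $U'$ outside $W+R_N$, and repeat with the resulting condition. The codimension of $W+R_N$ drops each time, so the process stops.
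\end{proof}

Up to isomorphism, there are countably many systems over $\Delta$ on finitely generated subgroups, and there are countably many $N\nf\Delta$. So there is a sequence of conditions $(W_n,U_n)$, each extending the previous one, in which the conclusion of Lemma~\ref{lem:dense}(a) is achieved for every such system of rank at most $k$, and that of Lemma~\ref{lem:dense}(b) is achieved for every $N$. Put
\[
W=\bigcup_nW_n,\qquad G=\Delta/W.
\]
Then $G$ is $3$-generated and center-by-metabelian. Since $W_n\leq W\leq U_n$, there are quotient maps $\Delta/W_n\to G\to\Delta/U_n$ for all $n$.

Every system of rank at most $k$ on finitely generated subgroups of $G$ is the image of such a system $\Sigma$ over $\Delta$. For some $n$, the system $\Sigma$ is solvable in $\Delta/W_n$ or unsolvable in $\Delta/U_n$. In the first case it is solvable in $G$. In the second case, by Lemma~\ref{lem:periodic}, it is unsolvable in a finite quotient of $\Delta/U_n$, which is a finite quotient of $G$. So the system is approximable. By Lemma~\ref{lem:basic}(a), $G$ has the RZ-property.

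On the other hand, $W$ contains no run, because no $W_n$ does. By Lemma~\ref{lem:run}, $\Sigma_k$ has no solution in $G$. Any finite quotient of $G$ has the form $\Delta/N$ with $z(W)\leq N$. For some $n$ we have $z(U_n)\leq z(W_n)N=N$, so $\Delta/N$ is a quotient of $\Delta/U_n$. As $U_n$ contains a run, $\Sigma_k$ is solvable in $\Delta/U_n$, and hence in $\Delta/N$. Thus $\Sigma_k$ is not approximable in $G$. This proves Theorem~\ref{thm:B}. \qed

\end{document}
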